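\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact Range Sampling at the Square Root of the Cost of Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In independent range sampling, we store weighted points so that, given a range and an integer $k$, we can return $k$ independent weighted samples from the range. The known fast solutions either bound the query time only in expectation or distort the probabilities. When the distribution must be exact and the time must be bounded in every execution, the known solutions compute the total weight of the range. For real weights, Afshani and Phillips gave a conditional lower bound suggesting that this is unavoidable, and that 3D halfspaces need query time close to $n^{2/3}$ with near-linear space.

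We show that it can be avoided for integer weights, and in particular for unweighted points. Our main result makes a rejection sampler exact and worst-case at an additive cost governed by the \emph{discrepancy} of the ranges. With linear space and polynomially bounded weights, the query time is $\tilde O(n^{1/4})+O(k)$ for halfplanes and disks, and $\tilde O(n^{1/3})+O(k)$ for 3D halfspaces. These are the square roots of the classical counting bounds, and for halfspaces the same holds along the whole space--time trade-off. In dimension $d\ge4$ the time is $O(n^{1-1/\lfloor d/2\rfloor+\eps}+k)$, as for classical halfspace reporting. Finally, we prove unconditional lower bounds showing that the square root is optimal in two settings: intervals with a small index, and ranges of bounded shatter exponent accessed through membership tests.
\end{abstract}

\section{Introduction}
The cost of a range searching problem depends heavily on what we ask about the range. Let $P$ be a set of $n$ points in $\R^d$, for a fixed $d$, stored in near-linear space, and let the query be a halfspace $h$. The $k$ points of $P\cap h$ can be listed in roughly $n^{1-1/\lfloor d/2\rfloor}+k$ time~\cite{M92b}, whereas partition trees take about $n^{1-1/d}$ time to count them~\cite{M92a,M93}. In three dimensions, this is the difference between a polylogarithmic overhead and $n^{2/3}$. For any other type of query, a basic question is where it falls between reporting and counting.

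\subparagraph{Sampling queries.}
Each point $p$ has a positive weight $w(p)$. A sampling query consists of a range $h$ and an integer $k$. It asks for $k$ independent samples, each equal to $p\in P\cap h$ with probability $w(p)/w(P\cap h)$, and independent of the answers to all other queries. We call a solution \emph{exact} if these requirements hold with no error, and \emph{worst-case} if its time bound holds for every outcome of its random choices.

Each property is easy to get alone. We may draw from a slightly larger set and reject the points outside $h$, which is exact but can take arbitrarily long. Or we may give up after some number of rejections, which bounds the time but introduces a bias. Getting both properties seems to require the denominator $w(P\cap h)$, and hence a counting query.

\subparagraph{The previous results.}
Hu, Qiao, and Tao~\cite{HQT} introduced independent range sampling and studied it in one dimension; see Tao~\cite{Tao} for a survey. Afshani and Wei~\cite{AW} handled unweighted 3D halfspace queries with linear space and $O(\log n+k)$ expected time. Afshani and Phillips~\cite{AP} handled weights with $O(n\log n)$ space and $O(\log^2n+k)$ expected time, which Afshani, Nekrich, and Staals~\cite{ANS} improved to $O(\log^{3/2}n+k)$. Afshani and Phillips also gave a fast worst-case solution with approximate probabilities.

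As far as we know, every previous solution that is both exact and worst-case finds the total weight of the range, even for unweighted points. With space $S$, this takes roughly $n/S^{1/d}$ time using the classical structures~\cite{M93}. Afshani and Phillips showed that, for real weights and in a restricted algebraic decision tree model, the total weight must divide one of the denominators used by the query algorithm. From a conjecture on range sums they derived the trade-off $SQ^3=\Omega(n^{3-o(1)})$ in 3D, where $Q$ is the query time. This would place exact worst-case sampling at the counting end.

\subparagraph{Our results.}
We show that this changes when the weights are integers between $1$ and $U$. For any set system, a rejection sampler can be made exact and worst-case using $O(n)$ extra space and an extra query time that is, up to logarithmic factors, the hereditary discrepancy of the system (Theorem~\ref{thm:general}). The query algorithm never learns the weight of the range.

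For $U=n^{O(1)}$ and $O(n)$ space, we get the following bounds (Theorem~\ref{thm:main} and Corollary~\ref{cor:disk}). Here $\eps>0$ is any constant.
\begin{center}
\begin{tabular}{lll}
\hline
Ranges & Through counting (roughly) & This paper\\
\hline
Halfplanes & $n^{1/2}+k$ & $O(n^{1/4}\log^2n+k)$\\
Disks & $n^{1/2}+k$ & $O(n^{1/4}\log^{5/2}n+k)$\\
3D halfspaces & $n^{2/3}+k$ & $O(n^{1/3}\log^2n+k)$\\
Halfspaces, $d\ge4$ & $n^{1-1/d}+k$ & $O(n^{1-1/\lfloor d/2\rfloor+\eps}+k)$\\
\hline
\end{tabular}
\end{center}
For $d=2,3$, more space gives the trade-off $SQ^{2d}=O(n^{d+\eps})$ in place of $SQ^d\approx n^d$ (Theorem~\ref{thm:tradeoff}). None of this contradicts~\cite{AP}. The argument there needs one decision tree to be correct on an open set of real weights, while our structure depends on the integer weights themselves. It does show that the $n^{2/3}$ barrier does not apply to weights of polylogarithmic bit length.

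We then prove that the square root cannot be improved in general. For interval queries on an array with weights in $\{1,2\}$ and an $r$-bit index, exact worst-case sampling takes $\sqrt{n/r}$ probes, up to logarithmic factors (Theorem~\ref{thm:interval}). In the same model, sampling takes $O(1)$ expected probes and counting takes $\Omega(n/r)$. For set systems with shatter function $O(m^d)$ that are accessed through membership tests, we prove $SQ^{2d}=\Omega(n^{d-\eps})$ (Theorem~\ref{thm:shatter}), which matches our general theorem at linear space. These bounds use no conjecture and allow arbitrary computation. They are not lower bounds for halfspaces in the unrestricted model, where the optimality of the exponents $1/4$ and $1/3$ remains open.

\subparagraph{The main idea.}
Rejection sampling that is stopped after $N$ trials has a bias of $2^{-\Omega(N)}$, and this bias is a known function of the unknown weight $W$. To cancel it, an unbiased estimator of that function is enough, even one that takes negative and exponentially large values. We write $W$ as a combination of a few sums, each of which is confined by a low-discrepancy coloring to a small range of integers. By interpolation, every function of $W$ is then a low-degree polynomial in these sums, and such a polynomial can be estimated from a few random points.

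Several ingredients are borrowed. Turning an unbiased estimator into a coin is standard for Bernoulli factories~\cite{KO,LKPR}. The repeated halving is the rounding method of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. Interpolation over a small range appears in counting complexity~\cite{FFK} and in the probabilistic polynomials of Alman and Williams~\cite{AlW}. The lower bound adapts the dimension argument of Smolensky~\cite{Smo}.

\section{A Worst-Case Data Structure}\label{sec:general}
In this section the input is a general set system $(X,\cR)$ with $n=|X|\ge2$ and weights $w\colon X\to\{1,\dots,U\}$. For a function $f$ and a set $A$ we write $f(A)=\sum_{x\in A}f(x)$. We write $[\,\cdot\,]$ for the indicator of a condition. Logarithms are binary.

We use a RAM with words of $\Theta(\log(nU))$ bits. A \emph{number} is an integer of $O(1)$ words, and a \emph{fraction} is a ratio of two numbers. We assume that $k$ is a number. Coordinates of points may be real; as usual they take constant space, and queries use them only in constant-time geometric tests. The source of randomness is a fair die, which for a number $m\ge 1$ returns a uniform element of $\{1,\dots,m\}$ in constant time. Some such primitive is necessary, since a bounded number of fair bits cannot even produce probability $1/3$. Our structures are read-only and each query uses fresh dice, so different queries are independent.

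Replace each element $x$ by the \emph{tokens} $(x,1),\dots,(x,w(x))$. If $R$ is the set of tokens in the query range, our task is to draw a uniform tuple from $R^k$. We need two ingredients. The first is what a rejection sampler provides; compare the inside and straddling cells of~\cite{AP}.

\begin{definition}[Sandwich]
A \emph{sandwich} for $R$ consists of sets $\emptyset\ne Z\subseteq R\subseteq Y$ with $|Y|\le4|R|$, where $|Y|$ and $|Z|$ are known. In constant time, we can draw a uniform element of $Z$, or draw a uniform element of $Y$ and learn whether it lies in $R$ and whether it lies in $Z$. The sandwich is \emph{tight} if $|Y|\le4|Z|$.
\end{definition}

The constant $4$ is immaterial, and $Z$ may be a single known token. The second ingredient is a very weak substitute for counting.

\begin{definition}[Signed counter]
A \emph{signed counter of cost $D$} for an integer $W$ is a randomized procedure that always stops in $O(D)$ time. It outputs a number $v$ and a list of at most $D$ fractions, whose product $\xi$ satisfies $|\xi|\le2^D$ and
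\[
\E[\xi f(v)]=f(W)\qquad\text{for every } f\colon\Z\to\R .
\]
\end{definition}

The product $\xi$ is too long to fit in a word, but we will never have to compute it.

\begin{lemma}\label{lem:coin}
Given $m$ positive fractions $r_1,\dots,r_m$ with product at most $1/2$, we can flip a coin with heads probability exactly $\prod_i r_i$ in $O(m)$ worst-case time.
\end{lemma}
\begin{proof}
Choose $b$, of the order of the word length, so that $2^b$ exceeds $4m$ and all numerators and denominators. A \emph{float} is a value $\sigma2^{-e}$, where $e$ is an integer and $\sigma\in(1/2,1]$ is a multiple of $2^{-b}$. Let $u_0=1$, and let $u_i=\sigma_i2^{-e_i}$ be $u_{i-1}r_i$ rounded up to a float. Since $|e_i-e_{i-1}|=O(b)$, each step takes constant time and $u_{i-1}r_i/u_i$ is a fraction. Each rounding costs a factor of at most $1+1/(2m)$, so $u_m<1$, and hence $0\le e_m=O(mb)$. Now
\[
\prod_i r_i=\sigma_m\cdot2^{-e_m}\cdot\prod_i\frac{u_{i-1}r_i}{u_i}.
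\]
The right side is a product of $O(m)$ fractions in $(0,1]$. We realize each with one die and report heads if all succeed.
\end{proof}

\begin{lemma}\label{lem:correct}
Given a sandwich for $R$ and a signed counter of cost $D$ for $|R|$, we can draw an exactly uniform tuple from $R^k$ in worst-case time $O(D+k\log(2|Y|/|Z|))$. For a tight sandwich this is $O(D+k)$.
\end{lemma}
\begin{proof}
Let $a=|Z|$, $W=|R|$, $M=|Y|$, and $N=8(D+k\lceil\log(16M/a)\rceil+1)$. For $M/4\le v\le M$ define
\[
\beta_j(v)=\binom Nj\Big(\frac vM\Big)^j\Big(\frac{M-v}M\Big)^{N-j},\qquad
\varphi(v)=\sum_{j=0}^{k-1}\beta_j(v),\qquad
g(v)=\varphi(v)\Big(\frac{M^2}{av}\Big)^k .
\]

\subparagraph{Step 1: Truncated rejection.}
Draw $y_1,\dots,y_N$ from $Y$. If at least $k$ of them lie in $R$, the \emph{default answer} consists of the first $k$ that do. Otherwise it consists of $k$ fresh draws from $Z$. The second case has probability $\varphi=\varphi(W)$. So the default answer equals a given $\tau\in R^k$ with probability
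\begin{equation}\label{eq:default}
(1-\varphi)W^{-k}+\varphi\,a^{-k}\,[\tau\in Z^k].
\end{equation}

\subparagraph{Step 2: An almost fair coin.}
We construct a coin with heads probability $(1+g(W))/2$. Run the signed counter to get $(v,\xi)$, and pick $j$ uniformly from $\{0,\dots,k-1\}$. Set
\[
\zeta=\xi\cdot k\,\beta_j(v)\Big(\frac{M^2}{av}\Big)^k
\]
if $M/4\le v\le M$, and $\zeta=0$ otherwise. Then $\E\zeta=g(W)$. If $V$ is binomial with parameters $N$ and $v/M\ge1/4$, then
\[
\beta_j(v)\le\Pr[V<k]\le2^k\,\E\,2^{-V}\le2^k(7/8)^N\le2^{k-N/8}.
\]
Using $k\le2^k$, we get $|\zeta|\le2^D(16M/a)^k2^{-N/8}\le1/2$.

The value $\zeta$ is an explicit product of $O(N)$ fractions, because $\binom Nj=\prod_{i=1}^j(N-i+1)/i$. So in $O(N)$ time we can find its sign and, by Lemma~\ref{lem:coin}, realize an event of probability $|\zeta|$. If the event occurs, we report heads when $\zeta>0$ and tails when $\zeta<0$. If it does not, we flip a fair coin. Heads has probability $\E(1+\zeta)/2$, as required.

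\subparagraph{Step 3: The exchange.}
Let $A=(y_1,\dots,y_k)$, and draw an independent tuple $B$ uniformly from $Y^k$. Let $\mathcal E$ be the event that $A$ and $B$ both lie in $R^k$ and exactly one of them lies in $Z^k$. If $\mathcal E$ fails, we return the default answer. If it holds, we flip the coin of Step~2. On heads we return the one of $A,B$ that is outside $Z^k$, and on tails the one that is inside. The total time is $O(N)$.

\medskip
It remains to compute the output distribution. On $\mathcal E$ the default answer is $A$, and $\mathcal E$ is symmetric in $A$ and $B$. Thus with a fair coin the output distribution would be exactly~\eqref{eq:default}. We add the effect of the extra $g(W)/2$ in the heads probability.

A tuple $\tau\in R^k\setminus Z^k$ is offered in an exchange with probability $2a^k/M^{2k}$. So it gains
\[
g(W)\,a^k/M^{2k}=\varphi\,W^{-k}.
\]
A tuple $\tau\in Z^k$ is offered with probability $2(W^k-a^k)/M^{2k}$. So it loses
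\[
g(W)\,(W^k-a^k)/M^{2k}=\varphi\,(a^{-k}-W^{-k}).
\]
In both cases, \eqref{eq:default} becomes $W^{-k}$.
\end{proof}

Next we build signed counters. For later use, we allow weights $\omega\colon X\to\Z$ of either sign, with $\|\omega\|_1=\sum_x|\omega(x)|$ a positive number. An \emph{expansion} of $\omega$ is an identity
\[
\omega=\sum_{j=0}^{L-1}2^j\chi_j,\qquad \chi_j\colon X\to\{-1,0,1\},
\]
where $2^L$ is a number, together with integers $1\le\Delta_j\le|X|$ such that $|\chi_j(\rho)|\le\Delta_j$ for every $\rho\in\cR$. Its \emph{width} is $\sum_j\Delta_j$. An expansion fits in $O(|X|)$ words.

\begin{lemma}\label{lem:counter}
Suppose that we have an expansion of $\omega$ of width $\Delta$, and that we can test membership in a query range $\rho\in\cR$ in constant time. Then we have a signed counter for $\omega(\rho)$ of cost $O(\Delta\log(2|X|))$.
\end{lemma}
\begin{proof}
Let $e_j=\chi_j(\rho)$, which lies in $I_j=\{-\Delta_j,\dots,\Delta_j\}$. Pick independent uniform guesses $c_j\in I_j$. For each $j$ and each $u\in I_j\setminus\{c_j\}$, draw a fresh uniform $x\in X$ and let $\hat e_{j,u}=|X|\,\chi_j(x)\,[x\in\rho]$, so that $\E\hat e_{j,u}=e_j$. Output
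\[
v=\sum_j2^jc_j,\qquad
\xi=\prod_j\Bigg(|I_j|\prod_{u\in I_j\setminus\{c_j\}}\frac{\hat e_{j,u}-u}{c_j-u}\Bigg).
\]
This takes $O(\Delta)$ time, and there are $O(\Delta)$ factors, each of absolute value at most $3|X|$. Given the guesses, the factors are independent. Since $e_j\in I_j$,
\[
\E[\xi\mid c]=\prod_j\Bigg(|I_j|\prod_{u\in I_j\setminus\{c_j\}}\frac{e_j-u}{c_j-u}\Bigg)=\prod_j|I_j|\,[c_j=e_j].
\]
All guesses are right with probability $\prod_j|I_j|^{-1}$, and in that case $v=\omega(\rho)$. Hence $\E[\xi f(v)]=f(\omega(\rho))$.
\end{proof}

Let $\disc(m)$ be the least integer $H\ge1$ such that every $O\subseteq X$ with $|O|\le m$ has a coloring $\chi\colon O\to\{-1,1\}$ with $|\chi(O\cap\rho)|\le H$ for all $\rho\in\cR$. Thus $\disc(|X|)$ is the hereditary discrepancy.

\begin{lemma}\label{lem:expand}
There is an expansion of $\omega$ with $L=\lfloor\log\|\omega\|_1\rfloor+1$ and $\Delta_j=\disc(\min\{|X|,\|\omega\|_1/2^j\})$.
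\end{lemma}
\begin{proof}
Let $\omega_0=\omega$. Given an integer-valued $\omega_j$ with $\|\omega_j\|_1\le\|\omega\|_1/2^j$, let $O_j$ be the set on which it is odd. As $|O_j|\le\|\omega_j\|_1$, there is a coloring $\chi_j$ of $O_j$ with discrepancy at most $\Delta_j$. Extend it by zero. Negating it if necessary, assume that $\sum_x\chi_j(x)\sgn\omega_j(x)\ge0$. Then $\omega_{j+1}=(\omega_j-\chi_j)/2$ is integer-valued, and
\[
2\|\omega_{j+1}\|_1=\|\omega_j\|_1-\sum_x\chi_j(x)\sgn\omega_j(x)\le\|\omega_j\|_1 .
\]
Finally $\|\omega_L\|_1<1$, so $\omega_L=0$ and $\omega=\sum_j2^j\chi_j$.
\end{proof}

Lemmas~\ref{lem:correct}, \ref{lem:counter}, and~\ref{lem:expand} give the general result.

\begin{theorem}\label{thm:general}
Let $(X,\cR)$ be a set system on $n$ elements, with weights in $\{1,\dots,U\}$ and constant-time membership tests. Let
\[
\Delta=\sum_{j=0}^{\lfloor\log(nU)\rfloor}\disc(\min\{n,nU/2^j\})=O(\disc(n)\log(nU)).
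\]
We can store $O(n)$ words such that, given a range and a tight sandwich for its tokens, we can extract $k$ exact independent samples in $O(\Delta\log n+k)$ worst-case time. With an arbitrary sandwich, the time is $O(\Delta\log n+k\log(nU))$.
\end{theorem}

\section{Halfspace Sampling}
\subsection{Preliminaries}
Fix $d\ge2$, and let
\[
\alpha=\frac12-\frac1{2d},\qquad\gamma=1-\frac1{\lfloor d/2\rfloor}.
\]
Note that $\gamma=0$ for $d\le3$, while $\gamma\ge1/2>\alpha$ for $d\ge4$.

The \emph{shatter function} of a set system maps $m$ to the largest number of distinct intersections of its ranges with an $m$-element set. For halfspaces in $\R^d$ it is $O(m^d)$.

\begin{theorem}[Discrepancy bounds]\label{thm:disc}
A set system with shatter function $O(m^d)$ has $\disc(m)=O(m^\alpha)$~\cite{M95}. Disks in the plane have $\disc(m)=O(m^{1/4}\sqrt{\log 2m})$~\cite{MWW}.
\end{theorem}

An \emph{$s$-partition} of a point set splits it into classes of at least $s$ and fewer than $2s$ points, each enclosed in a relatively open simplex. A hyperplane \emph{crosses} a class if it meets the simplex without containing it. A class that is not crossed by the boundary of $h$ lies entirely inside or entirely outside $h$.

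\begin{theorem}[The partition theorems]\label{thm:part}
For every set of $m$ points in $\R^d$ and every integer $2\le s<m$, the following exist.
\begin{enumerate}
\item[(a)] An $s$-partition in which every hyperplane crosses $O((m/s)^{1-1/d})$ classes~\cite{M92a}.
\item[(b)] An $s$-partition in which every hyperplane with at most $s$ points on one of its open sides crosses $O((m/s)^\gamma+\log(m/s))$ classes~\cite{M92b}.
\end{enumerate}
\end{theorem}

\subsection{A Solution with Linear Space}
We still have to find a tight sandwich. We use the shallow partition tree of~\cite{M92b} together with the grouping by weight of~\cite{AP}.

\begin{lemma}\label{lem:sandwich}
Fix $\eps>0$. We can store $n$ points in $\R^d$ with weights in $\{1,\dots,U\}$ in $O(n)$ space such that, given a halfspace $h$, we can find a tight sandwich for its tokens, or determine that it is empty, in $O(n^{\gamma+\eps}\log2U)$ worst-case time.
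\end{lemma}
\begin{proof}
Let $P_c$ be the set of points with weight in $[2^c,2^{c+1})$. For each nonempty $P_c$, we will find disjoint \emph{pieces}, each stored as an array, that cover $P_c\cap h$. The \emph{inner} pieces lie in $h$. The other pieces, called \emph{boundary} pieces, hold in total no more points than the inner ones.

Let $\ell$ be an integer constant larger than $d/\eps$, let $b=\lceil n^{1/\ell}\rceil$, and let $K$ be a large constant. We may assume that $n$ is large. We build a tree on $P_c$. A node with $m\le Kb^d$ points is a leaf. Any other node stores two partitions of its $m$ points.
\begin{itemize}
\item The \emph{primary} partition is from Theorem~\ref{thm:part}(b) with $s=\lceil m/b\rceil$. It has at most $b$ classes, each of at most $4m/b$ points, and these are the children of the node. Let $\kappa=O(b^\gamma+\log b)$ be its crossing bound.
\item The \emph{secondary} partition is from Theorem~\ref{thm:part}(a) with $s=\lceil m/(Kb^d)\rceil$. The classes crossed by any hyperplane hold $O(m/(K^{1/d}b))$ points. We choose $K$ so that this is at most $m/(2b)$.
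\end{itemize}
A node at depth $\ell$ has at most $4^\ell$ points and is a leaf. Thus the depth is constant and the space is $O(|P_c|)$.

A query starts at the root. At a leaf, each point in $h$ becomes an inner piece. At any other node we inspect the primary classes. If at most $\kappa$ are crossed, we take the uncrossed classes inside $h$ as inner pieces and recurse on the crossed ones. Otherwise $h$ contains more than $m/b$ points of the node, and we stop the recursion here. The crossed secondary classes become boundary pieces, and the uncrossed ones inside $h$ become inner pieces. The former hold at most $m/(2b)$ points, so the latter hold at least $m/(2b)$. We visit $O(\kappa^\ell)=O(n^\gamma\log^\ell n)$ nodes and spend $O(b^d)$ time in each, for a total of $O(n^{\gamma+\eps})$ per set $P_c$.

If no inner piece is found, then $h$ is empty. Otherwise, let $Y$ consist of the pairs $(p,i)$ with $p\in P_c$ in any piece and $1\le i\le2^{c+1}$. Let $Z$ consist of the pairs $(p,i)$ with $p\in P_c$ in an inner piece and $1\le i\le2^c$. Then $Z\subseteq R\subseteq Y$ and $|Y|\le4|Z|$. For each of $Y$ and $Z$, we build an alias table~\cite{Walker,Vose} on the pieces, weighted by the number of pairs they contribute. This takes time linear in the number of pieces, and it is exact because the weights are integers. A draw picks a piece, a uniform point $p$ of it, and a uniform $i$. The piece, $i$, $w(p)$, and the test $p\in h$ determine membership in $Z$ and $R$.
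\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\R^d$ with weights in $\{1,\dots,U\}$. We can store $P$ in $O(n)$ space such that, given a halfspace and an integer $k$, we can extract $k$ exact independent samples in worst-case time
\[
O\big(n^{\frac12-\frac1{2d}}\log n\log2U+k\big)\ \text{ if } d\le3,\qquad
O\big(n^{1-\frac1{\lfloor d/2\rfloor}+\eps}\log2U+k\big)\ \text{ if } d\ge4,
\]
for any fixed $\eps>0$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:general} with the sandwich of Lemma~\ref{lem:sandwich}. By Theorem~\ref{thm:disc}, the $j$-th term of $\Delta$ is $O(\min\{n,nU/2^j\}^\alpha)$. These bounds decay geometrically once $2^j\ge U$, so $\Delta=O(n^\alpha\log2U)$. The total time is $O((n^\alpha\log n+n^{\gamma+\eps})\log2U+k)$.
\end{proof}

\begin{corollary}\label{cor:disk}
For disk queries in the plane, $O(n)$ space gives exact sampling in worst-case time $O(n^{1/4}\log^{3/2}n\log2U+k)$.
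\end{corollary}
\begin{proof}
Find the sandwich by lifting the disk to a 3D halfspace, and bound $\Delta$ by the second part of Theorem~\ref{thm:disc}.
\end{proof}

Like the lower bound in~\cite{AP}, these statements do not restrict the preprocessing time. It is polynomial in $n$ and $\log U$ if we use the colorings that~\cite{MWW} derives from matchings with low crossing number, at the cost of a factor $\sqrt{\log n}$ in $\Delta$ for halfspaces.

\subsection{Trading Space for Query Time}
The signed counter need not be built on the points. We can build it on the precomputed sums of a counting structure. If a query adds up $q$ of these sums, a random coloring of them has discrepancy about $\sqrt q$. Moreover, the counter never has to find the $q$ sums. It only asks whether a random sum is one of them.

\begin{theorem}\label{thm:tradeoff}
Let $d\in\{2,3\}$, let $n\le S\le n^d$, and fix $\eps>0$. With $O(S)$ space, the queries of Theorem~\ref{thm:main} can be answered exactly in worst-case time $O\big((n/S^{1/d})^{1/2}\,n^\eps\log2U+k\big)$.
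\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:correct} and~\ref{lem:sandwich}, we only need a signed counter for $w(P\cap h)$. Using $2d$ copies of the structure, we may assume that $h$ lies below a non-vertical hyperplane, whose dual point we denote by $h^*$.

Apply Theorem~\ref{thm:part}(a) with an integer $2\le s<n$ of order $(S/n)^{1/(d-1)}$. We get classes $P_i$, of which a hyperplane crosses at most $q=O((n/s)^{1-1/d})=O(n/S^{1/d})$. Fix a representative $p_i\in P_i$. Decompose the arrangement dual to $P_i$ into $O(s^d)$ relatively open, possibly unbounded, simplices. The set $P_i\cap h$ depends only on the simplex $\sigma$ that contains $h^*$.

We define an auxiliary set system with two kinds of elements.
\begin{itemize}
\item Each representative $p_i$ is an element, with weight $w(P_i)$. It belongs to the range of $h$ if $p_i\in h$.
\item Each pair $(i,\sigma)$ is an element, with weight $w(P_i\cap h)-w(P_i)[p_i\in h]$, evaluated for any $h$ with $h^*\in\sigma$. It belongs to the range of $h$ if $h^*\in\sigma$. Pairs of weight zero are discarded.
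\end{itemize}
The range of $h$ has total weight $w(P\cap h)$. There are $O(ns^{d-1})=O(S)$ elements, their absolute weights sum to $n^{O(1)}U$, and membership takes constant time.

By Theorem~\ref{thm:disc}, any subset of the representatives can be colored with discrepancy $O((n/s)^\alpha)=O((n/S^{1/d})^{1/2})$. A range contains at most $q$ pairs, since an uncrossed class gives weight zero. Also, there are only $n^{O(1)}$ distinct ranges, since a range is determined by the position of $h^*$ relative to $O(S)$ hyperplanes. By Hoeffding's inequality and a union bound, any subset of the pairs can be colored with discrepancy $O(\sqrt{q\log n})$. Lemmas~\ref{lem:expand} and~\ref{lem:counter} now give a signed counter of cost $O((n/S^{1/d})^{1/2}\log^{3/2}n\log(nU))$.
\end{proof}

\section{Lower Bounds for Exact Sampling with an Index}
Sampling reduces to range sums~\cite[Observation~1]{AP}. So a polynomial cell-probe lower bound for halfspace sampling would give one for a static counting problem, which is a long-standing challenge. We work instead in the standard model that limits the size of an index and counts the accesses to the input. Bringmann and Larsen~\cite{BL} used such a model to study the expected time for sampling from a single distribution.

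\subparagraph{The model of computation.}
The input is described by a string $x$ of bits. An arbitrary, possibly randomized, preprocessing algorithm sees $x$ and writes an \emph{index} of $r$ bits. Nothing else is passed to the query algorithm. The query algorithm reads the index for free, computes for free, and may use any source of fresh randomness. It may even keep unlimited notes between queries. However, it may probe at most $t$ bits of $x$ per query, in every execution. For every $x$ and every fixed sequence of queries, the answers must be independent and exactly distributed. We take $k=1$.

\subparagraph{The main obstacle.}
For a fixed index, the probability of any answer is a polynomial of degree at most $t$ in $x$. We show that reciprocals of sums are as hard for such polynomials as parities, and that a short index cannot help with many parities at once. Below, $|x_i|$ is the number of ones in $x_i$.

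\begin{lemma}\label{lem:lb}
Let $x=(x_1,\dots,x_T)$ range over $(\{0,1\}^\delta)^T$, where $\delta\ge1$ and $T\ge64(r+1)$. Suppose that for each $i\le T$ and each $c\in\{1,\dots,\delta+1\}$, there is a fixed query with a designated answer whose correct probability is $1/(\delta+c+|x_i|)$. Then $t>\sqrt\delta/10$.
\end{lemma}
\begin{proof}
Assume that $t\le\sqrt\delta/10$. Let $z_{ij}=(-1)^{x_{ij}}$. For a set $A$ of positions, let $z^A$ be the corresponding monomial, and let $A_i$ be the part of $A$ in block $i$. Let $\mu_s(x)$ be the probability that the index equals $s$. Define a space of real functions of $x$ by
\[
V_m=\operatorname{span}\{\mu_s\,z^B: s\in\{0,1\}^r,\ |B|\le m\}.
\]

Choose $c_1,\dots,c_T$ and ask the corresponding query in each block. Fix the index and the random choices, and cut off any query that attempts more than $t$ probes. The event that all $T$ answers are the designated ones is then decided by a decision tree of depth at most $tT$. Averaging over the random choices and the index gives
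\[
\prod_{i=1}^T\frac1{\delta+c_i+|x_i|}\in V_{tT}.
\]
The matrix with entries $1/(\delta+c+u)$, for $1\le c\le\delta+1$ and $0\le u\le\delta$, is a nonsingular Cauchy matrix. So these products span all functions of $(|x_1|,\dots,|x_T|)$. In particular, $z^C\in V_{tT}$ whenever $C$ is a union of whole blocks.

Given any $A$, let $C$ be the union of the blocks with $|A_i|>\delta/2$. Then $z^A=z^Cz^{A\triangle C}$, and
\[
|A\triangle C|=T\delta/2-G(A),\qquad\text{where } G(A)=\sum_i\big||A_i|-\delta/2\big|.
\]
Hence $z^A\in V_{tT+T\delta/2-G(A)}$.

Let $A$ be uniformly random. Then $\eta=2|A_i|-\delta$ is a sum of $\delta$ independent signs, and H\"older's inequality gives $\E|\eta|\ge(\E\eta^2)^{3/2}/(\E\eta^4)^{1/2}\ge\sqrt{\delta/3}$. Thus $G$ has mean at least $T\sqrt{\delta/12}$ and variance at most $T\delta/4$. By Chebyshev's inequality, $\Pr[G<T\sqrt\delta/5]\le32/T\le1/2$. So at least half of the $2^{T\delta}$ linearly independent monomials lie in $V_m$, for $m=T\delta/2-T\sqrt\delta/10$.

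On the other hand, by Hoeffding's inequality at most $2^{T\delta}e^{-T/50}$ sets have size at most $m$. Therefore
\[
2^{T\delta-1}\le\dim V_m\le2^r\,2^{T\delta}e^{-T/50}.
\]
This gives $T<35(r+1)$, a contradiction.
\end{proof}

\subparagraph{Intervals.}
Consider an array of $n$ weights in $\{1,2\}$, where a probe reads one weight and the queries are intervals. Rejection sampling takes $O(1)$ expected probes and needs no index. Computing the weight of an interval is the rank problem, which takes $\Omega(n/r)$ probes~\cite{Gol}. Exact worst-case sampling lies halfway between the two in the exponent.

\begin{theorem}\label{thm:interval}
Let $\log^2n\le r\le n/1000$. With an $r$-bit index, exact interval sampling requires $\Omega(\sqrt{n/r})$ probes in the worst case, and $O(\sqrt{n/r}\,\log^3n)$ probes suffice.
\end{theorem}
\begin{proof}
For the lower bound, take $T=64(r+1)$ disjoint blocks of length $2\delta+1$, with $\delta=\Theta(n/r)$. Block $i$ has the weights $1+x_{i1},\dots,1+x_{i\delta}$, followed by $\delta+1$ ones. The first $\delta+c$ positions of the block have total weight $\delta+c+|x_i|$. Apply Lemma~\ref{lem:lb} with position $\delta+1$ as the designated answer.

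For the upper bound, let $Z$ have one token and $Y$ have two tokens for each position of the query. This is a tight sandwich, and a test takes one probe. We use $r/2$ bits to store every $\ell$-th prefix sum, where $\ell=O((n/r)\log n)$. The weight of the query is then a known number plus the sum of $\omega=w-1$ over at most two intervals of length at most $\ell$. It is enough to build a signed counter for this last sum and shift its output $v$.

We cannot afford to store an expansion of $\omega$, so we derive one from a fixed table of signs $s_j(p)$, for $0\le j<L=\lceil2\log n\rceil$. Run the recurrence $\omega_{j+1}=(\omega_j-\chi_j)/2$ of Lemma~\ref{lem:expand}, with $\chi_j=s_j$ on $O_j$. Each $\chi_j(p)$ can then be computed from one probe to $p$.

Suppose that the table is random. We have $\omega_L(p)\ne0$ only if all $L$ signs of $p$ are negative, so $\omega_L=0$ with probability at least $1-1/n$. The set $O_j$ depends only on earlier signs. So by Hoeffding's inequality, with probability at least $1-1/n$, every $\chi_j$ has a sum of absolute value $O(\sqrt{\ell\log n})$ on every interval of length at most $\ell$. Thus a random table works for a given input with probability at least $1/2$. By a union bound, there is a list of $n+1$ tables that contains a working one for each of the $2^n$ inputs. We build this list into the algorithm and store the position of a working table in the index.

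The expansion has width $O(\sqrt{\ell\log n}\,\log n)$, and Lemmas~\ref{lem:counter} and~\ref{lem:correct} give the claimed bound.
\end{proof}

\subparagraph{Ranges with a bounded shatter function.}
The proof of Theorem~\ref{thm:main} uses three things about halfspaces: a sandwich, membership tests, and the shatter function. For any unweighted set system with shatter function $O(m^d)$ and given tight sandwiches, it yields an index of $O(n\log n)$ bits and $O(n^\alpha\log n)$ membership tests per sample. Our last theorem shows that these three things cannot give a smaller exponent.

\begin{theorem}\label{thm:shatter}
Fix an integer $d\ge2$ and $\eps>0$. For all $n$ and $r$, there is a family of unweighted set systems on $n$ elements with the following properties. They have the same query names, shatter function $O(m^d)$, and tight sandwiches that are known in advance. Any exact sampler for the family with an $r$-bit index and at most $t$ membership tests per query satisfies
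\[
(r+1)(t+1)^{2d}=\Omega(n^{d-\eps}).
\]
\end{theorem}
\begin{proof}
Let $T=64(r+1)$, and let $\delta$ be the largest integer with $b=3\delta+1\le(n^{d-\eps}/T)^{1/d}$. If $\delta<1$, the inequality holds trivially, so assume that $\delta\ge1$.

Choose $T$ independent random $b$-element sets $B_1,\dots,B_T$, and fix an integer $s>d/\eps$. The probability that some $d$ elements lie together in $s$ of these sets is at most $n^d\,(T(b/n)^d)^s\le n^{d-\eps s}<1$. Fix a choice for which this does not happen.

In each $B_i$, call $\delta$ elements \emph{uncertain} and the other $2\delta+1$ \emph{certain}, and order each kind. For $1\le c\le\delta+1$, the range named $(i,c)$ consists of the first $\delta+c$ certain elements of $B_i$, together with the $j$-th uncertain element whenever $x_{ij}=1$. A membership test reveals at most one bit of $x$. Let $Z$ be the set of these $\delta+c$ certain elements, and let $Y$ consist of $Z$ and all uncertain elements of $B_i$. This is a tight sandwich that does not depend on $x$.

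To bound the shatter function, take a set $A$ of $m$ elements and let $m_i=|A\cap B_i|$. The sets $B_i$ with $m_i<d$ produce only intersections of size less than $d$, and there are $O(m^{d-1})$ of those. The ranges inside one $B_i$ are nested, so if $m_i\ge d$ they produce at most $m_i+1\le(d+1)\binom{m_i}d$ intersections. Since $\sum_i\binom{m_i}d\le s\binom md$, the shatter function is $O(m^d)$ for every $x$.

Finally, the query $(i,c)$ must return the first certain element of $B_i$ with probability $1/(\delta+c+|x_i|)$. Lemma~\ref{lem:lb} gives $t^{2d}=\Omega(\delta^d)=\Omega(n^{d-\eps}/(r+1))$.
\end{proof}

\end{document}
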